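\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\ACK}{\mathsf{ACK}}
\newcommand{\problem}{\textsf{Net-Doca-Eq}}

\begin{document}

\title{Equivalence of Deterministic One-Counter Automata\\
on Petri Net Coverability Languages is Ackermann-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that it is decidable whether two deterministic one-counter automata
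accept the same words of a given Petri net coverability language, and that this
problem is Ackermann-complete. Decidability was known when the given language
is regular, and it fails when the language is a one-counter language. The core
of the proof is a bound on the length of a shortest distinguishing run that does
not depend on the initial marking of the net.
\end{abstract}

\section{Introduction}

The usual way to compare two deterministic machines is to run them side by side
and search for an input on which they differ. This works when the product of
the machines still has a decidable reachability problem. For many models with
unbounded storage it does not, and the decidability of \emph{equivalence} then
needs a separate argument.

The best known example is that of deterministic pushdown automata, whose
equivalence was shown decidable by S\'enizergues~\cite{Sen01}. The difficulty is
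already present for \emph{deterministic one-counter automata (doca)}, since the
product of two of them can simulate a Minsky machine. Inclusion of doca is indeed
undecidable~\cite{Val73}. Their equivalence was proved decidable by Valiant and
Paterson~\cite{VP75}, and $\mathsf{NL}$-complete by B\"ohm, G\"oller and
Jan\v{c}ar~\cite{BGJ13}.

\emph{Petri nets}, or vector addition systems with states (VASS), have any
number of counters but no zero tests. Their language equivalence is
undecidable~\cite{Hack76}. It becomes decidable for deterministic
nets~\cite{Pelz87} and, under acceptance by coverability, for boundedly ambiguous
ones~\cite{CH22}. Reachability remains decidable when one counter of a net may
be tested for zero~\cite{Rei08,Bon11}. This does not decide equivalence of
deterministic nets with such a counter, because their product has two tested
counters.

We study a problem that involves both kinds of storage. Two doca $\A_1,\A_2$
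receive their input from a Petri net with language $K$, and we ask whether
\[
L(\A_1)\cap K \;=\; L(\A_2)\cap K .
\]
In other words, we ask whether one doca can replace the other in a given
concurrent environment. The net accepts by coverability. It may be
nondeterministic and have silent transitions.

If $K$ is regular, it can be built into the control of the automata, and the
results above apply. If $K$ is the language of a third doca, the problem is
undecidable: for $L(\A_2)=\Sigma^*$ it asks whether $K\subseteq L(\A_1)$. For
Petri nets we know of no earlier decision procedure, even when the net has a
single counter.

Approximating the net by a finite automaton is not enough. Take
$K=\{a^ib^jc^\ell\mid i\geq j\geq\ell\}$, let $\A_1$ check that $i=\ell$, and
let $\A_2$ check that $2i=j+\ell$. On $K$ both conditions mean $i=j=\ell$, so the
automata agree. Every regular superset of $K$ contains a word $a^ib^jc^i$ with
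$j>i$, on which they disagree.

\medskip
\noindent
{\bf Our contribution and overview.}
We prove that equivalence of doca on Petri net coverability languages is
decidable and Ackermann-complete. It is primitive recursive when the number of
counters of the net is fixed. As a consequence, equivalence is decidable for
deterministic VASS with one zero test in two settings: when the updates of the
untested counters do not depend on the tests, and when these updates are
observable.

The proof looks at the moments when one doca has counter value zero and the
other has a large value. At such a moment we compare both configurations with a
third one, in which the large value is replaced by infinity. This breaks the
problem into reachability questions with a constant number of zero tests. What
counts as large depends on the witnesses found so far, so the threshold must be
raised repeatedly. Monotonicity of the net ensures that this happens only
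finitely often.

Section~\ref{s:defs} states the bound on shortest witnesses and derives the other
results from it. Section~\ref{s:proof} proves the bound.
Sections~\ref{sub:omega} and~\ref{sub:records} introduce infinite counter values
and the sets of witnesses that we maintain.
Sections~\ref{sub:bridges}--\ref{sub:extend} show how to add a witness of
controlled size to such a set, and Sections~\ref{sub:bad} and~\ref{sub:end} bound
the whole process. Section~\ref{s:remarks} discusses the scope of the method. The
Appendix translates doca with $\varepsilon$-rules into the model used here.

\medskip
\noindent
{\bf Related work.}
Equivalence on a given language was studied for morphisms by Culik and
Salomaa~\cite{CS78}. The closest results to ours are~\cite{VP75,BGJ13}.
From~\cite{BGJ13} we take the presentation of doca by resets, and the technique
of comparing two configurations through a variant that ignores zero until the
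next reset. That variant is called the special mode there, and it is our counter
value $\omega$.

Computing an upward closed set of markings by repeated reachability queries goes
back to Valk and Jantzen~\cite{VJ85}. Abdulla and Mayr~\cite{AM09} used this method
in connection with nets with one inhibitor arc. Our upper bound relies on the
bound of Leroux and Schmitz~\cite{LS19} on shortest runs of VASS. The lower bound
is inherited from the reachability problem~\cite{CO21,Ler21}.

\smallskip
\noindent
\emph{Remark.}
We do not settle equivalence for arbitrary deterministic VASS with one zero test,
nor our problem for nets that accept by reaching an exact marking.

\section{Definitions and results}\label{s:defs}

We write $\N=\{0,1,2,\dots\}$. The symbol $\omega$ is larger than every integer,
and $\omega+j=\omega$ for every integer $j$. Vectors are ordered componentwise,
$\zero$ is the zero vector, and $\varepsilon$ is the empty word.

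A \emph{doca} is a tuple $\A=(Q,\Sigma,\delta,Q_f)$. Here $Q$ is a finite set of
states, $\Sigma$ is a finite alphabet, $Q_f\subseteq Q$ is the set of accepting
states, and
\[
\delta: Q\times\Sigma\times\{0,1\}\to Q\times\{-1,0,1,\reset\}
\]
is a total function. We require that no value $\delta(p,a,0)$ has the second
component $-1$.

A \emph{configuration} is a pair $p(m)$ with $p\in Q$ and
$m\in\N\cup\{\omega\}$. It is \emph{accepting} if $p\in Q_f$. On a letter $a$ it
uses the rule $\delta(p,a,0)$ if $m=0$, and the rule $\delta(p,a,1)$ otherwise.
If this rule is $(q,j)$, then
\[
p(m)\cdot a=
\begin{cases}
q(0) & \text{if } j=\reset,\\
q(m+j) & \text{otherwise.}
\end{cases}
\]
This extends to $C\cdot w$ for a configuration $C$ and a word $w$, with
$C\cdot\varepsilon=C$. We put
\[
L(C)=\{w\in\Sigma^*\mid C\cdot w\text{ is accepting}\}.
\]
The value $\omega$ is never reached from a finite value. It occurs only in the
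proof.

A \emph{net} of \emph{dimension} $d$ is a tuple $\V=(S,\Sigma,T,S_f)$ with a
finite set $S$ of states, a set $S_f\subseteq S$ of final states, and a set of
transitions
\[
T\subseteq S\times(\Sigma\cup\{\varepsilon\})\times\{-1,0,1\}^d\times S .
\]
A \emph{marking} is a pair $s(v)$ with $s\in S$ and $v\in\N^d$. A transition
$(s,a,u,s')$ has the \emph{label} $a$. It leads from $s(v)$ to $s'(v+u)$ provided
that $v+u\geq\zero$. A \emph{run} from a marking $c$ is a sequence of transitions
that can be performed from $c$. Its length is the number of transitions, and its
label is the concatenation of their labels. The language $L(c)$ consists of the
labels of the runs from $c$ that end in a final state. We write $s(v)\leq s'(v')$
if $s=s'$ and $v\leq v'$.

Larger updates, and acceptance by covering a given marking, are simulated by
chains of $\varepsilon$-transitions. So the languages $L(c)$ are the usual Petri
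net coverability languages. They include the trace languages, for which $S_f=S$.

Two doca can be merged into their disjoint union. We therefore state our problem
as follows.

\medskip
\noindent
$\problem$:
\begin{quote}
\emph{Instance}: A doca $\A$ with states $p,q$, and a net $\V$ over the same
alphabet with a marking $c$.

\emph{Question}: Is $L(p(0))\cap L(c)=L(q(0))\cap L(c)$\,?
\end{quote}

A \emph{triple} $(C,D,c)$ consists of two configurations of $\A$ and a marking of
$\V$. A \emph{witness} for it is a run from $c$ that ends in a final state and
whose label belongs to exactly one of $L(C)$ and $L(D)$. The answer to an
instance is negative precisely when $(p(0),q(0),c)$ has a witness.

We measure $\A$ and $\V$ by
\[
n=|Q|+|\Sigma|+|S|+|T|+d\;\geq\;2 .
\]
The \emph{fast-growing functions} are defined by $F_0(x)=x+1$ and
$F_{j+1}(x)=F_j^{x+1}(x)$, where the superscript denotes iteration. Put
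$F_\omega(x)=F_{x+1}(x)$. The class $\ACK$ consists of the problems decidable in
time $F_\omega(g(x))$ on inputs of size $x$, for some primitive recursive $g$.
Completeness refers to primitive recursive reductions; see~\cite{Sch16}.

The following theorem is proved in Section~\ref{s:proof}.

\begin{theorem}\label{th:witness}
There is a constant $\gamma$ such that the following holds for every instance of
$\problem$. If $(p(0),q(0),c)$ has a witness, then it has a witness of length at
most $F_{5d+\gamma}(n)$.
\end{theorem}

It determines the complexity of the problem.

\begin{theorem}\label{th:complete}
$\problem$ is decidable and $\ACK$-complete. For each fixed dimension it is
primitive recursive.
\end{theorem}

\begin{proof}
For the upper bounds, we try all sequences of transitions up to the length given
by Theorem~\ref{th:witness}. This takes time elementary in that length and in the
size of the instance. Each $F_j$ is primitive recursive, and
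$F_{5d+\gamma}(n)\leq F_\omega(5n+\gamma)$.

For the lower bound, we use that it is $\ACK$-hard to decide whether a VASS has a
run from $s(\zero)$ to $s'(\zero)$~\cite{CO21,Ler21}. We may assume that every
transition changes at most one counter, by one. Label increments by $+$,
decrements by $-$, and the other transitions by $\varepsilon$. Add a transition
labelled $\#$ from $s'$ to a new state, which is the only final state.

From $p(0)$, the doca increments on $+$, decrements on $-$, and accepts after
$\#$ if its counter is zero. Along a run from $s(\zero)$ its counter equals the
sum of the counters of the net. Let $q$ be a rejecting sink. Then
$(p(0),q(0),s(\zero))$ has a witness iff $s'(\zero)$ is reachable. Since $\ACK$
is closed under complement, the claim follows.
\end{proof}

A \emph{deterministic VASS with one zero test} is a doca with an initial
configuration $p(0)$ in which every rule also carries a vector from
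$\{-1,0,1\}^d$. It accepts a word $a_1\cdots a_m$ if the doca accepts it and the
vectors $u_1,\dots,u_m$ of the rules used have nonnegative partial sums. The
words $(a_1,u_1)\cdots(a_m,u_m)$ that arise in this way form its
\emph{annotated language}. We call the machine \emph{oblivious} if it is given as
the product of a doca and a deterministic finite automaton, and the vectors
depend only on the transitions of the finite automaton.

\begin{corollary}\label{cor:vass}
For two deterministic VASS with one zero test, it is decidable
\begin{enumerate}
\item whether they have the same annotated language, if their dimensions are equal;
\item whether they have the same language, if both are oblivious.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Let $\A_i$ be the doca over $\Sigma\times\{-1,0,1\}^d$ that simulates the doca
of the $i$-th machine and rejects if an annotation differs from the vector of the
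rule used. Let $K$ be the language of the one-state net that adds $u$ on the
letter $(a,u)$. The annotated languages are $L(\A_1)\cap K$ and $L(\A_2)\cap K$,
so Theorem~\ref{th:complete} applies.

2. The language of the $i$-th machine is $L_i=L(\A_i)\cap K_i$. Here $\A_i$ is a
doca, and $K_i$ is the set of words along which the untested counters stay
nonnegative. By obliviousness, $K_i$ is the trace language of a deterministic
net. We have $L_1=L_2$ iff
\[
L_1\subseteq K_2,\qquad L_2\subseteq K_1,\qquad
L(\A_1)\cap K_1\cap K_2=L(\A_2)\cap K_1\cap K_2 .
\]
The last condition is an instance of $\problem$ for the product of the two nets.

To test whether $L_1\not\subseteq K_2$, run the first machine together with the
second net. At some step where that net would decrement a counter, guess that
this counter is zero, and stop simulating the net. When the first machine
accepts, allow all other counters to be emptied. The zero vector is then
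reachable iff $L_1\not\subseteq K_2$. Only the counter of $\A_1$ is tested, and
a reset of it is a loop of decrements followed by a zero test. Reachability in
VASS with one zero-tested counter is decidable~\cite{Rei08,Bon11}. The condition
$L_2\subseteq K_1$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{th:witness}}\label{s:proof}

\emph{Convention.}
We fix a doca $\A$ and a net $\V$, with $d$ and $n$ as above. The constants
$\gamma_0,\gamma_1,\gamma_2$ do not depend on them. We use the following standard
facts without comment. For $x\geq2$, the value $F_j(x)$ increases with both $j$
and $x$, and
\[
x<F_j(x)<F_j^3(x)\leq F_{j+1}(x).
\]
Every fixed polynomial is bounded on $x\geq2$ by some fixed $F_j$.

\subsection{Infinite counter values}\label{sub:omega}

A transition of $\V$ with label $a$ that leads from $c$ to $c'$ induces the
\emph{step}
\[
(C,D,c)\longrightarrow(C\cdot a,\,D\cdot a,\,c').
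\]
A triple is a \emph{conflict} if its marking has a final state and exactly one of
its configurations is accepting. A witness for a triple is thus a run whose steps
lead from that triple to a conflict.

A step is \emph{plain} if its label is $\varepsilon$, or if both configurations
have a nonzero counter before the step and neither uses a reset.

\begin{observation}\label{obs:basic}
\hfill
\begin{enumerate}
\item If $c\leq c'$, then every witness for $(C,D,c)$ is a witness for $(C,D,c')$.
\item Every witness for one of $(C,D,c)$, $(C,E,c)$, $(E,D,c)$ is also a witness
for one of the other two.
\item A witness for $(C,q(\omega),c)$ of length at most $m$ is a witness for
$(C,q(m),c)$.
\end{enumerate}
\end{observation}

\begin{proof}
Point 1 holds because a run from $c$ is also a run from $c'$. For Point 2, if two
of three truth values differ, then the third differs from one of them.

For Point 3, read a word of length at most $m$ from $q(m)$ and from $q(\omega)$.
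Up to the first reset, the finite counter is positive before every letter, so
both computations use the same rules. After a reset they are in the same
configuration. Hence they end in the same state.
\end{proof}

The two configurations of a triple play symmetric roles. Statements and
definitions given for one order also apply to the other.

\subsection{Records}\label{sub:records}

\begin{definition}
A triple is \emph{$k$-low} if the counter values of both its configurations
belong to $\{0,1,\dots,k\}\cup\{\omega\}$.

A \emph{record} is a pair $(t,\rho)$, where $t$ is a triple and $\rho$ is a
witness for $t$. It is a \emph{core record} if $t$ is $0$-low. The record
$((C,D,c),\rho)$ \emph{covers} the triples $(C,D,c')$ with $c\leq c'$.
\end{definition}

Let $W$ be a finite set of records. A triple is \emph{covered} by $W$ if some
record of $W$ covers it. We associate two numbers with $W$.
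\begin{itemize}
\item The \emph{size} $\|W\|$ is the maximum of $n$ and of all witness lengths,
finite counter values and marking entries that occur in $W$.
\item The \emph{threshold} $k(W)$ is the maximal length of a witness in a core
record of $W$. It is $0$ if $W$ has no core record.
\end{itemize}
Clearly $k(W)\leq\|W\|$. Points 1 and 3 of Observation~\ref{obs:basic} give the
following.

\begin{observation}\label{obs:cover}
\hfill
\begin{enumerate}
\item A triple covered by $W$ has a witness of length at most $\|W\|$.
\item If $W$ covers $(p(0),q(\omega),c)$ and $m>k(W)$, then $(p(0),q(m),c)$ has a
witness of length at most $\|W\|$.
\end{enumerate}
\end{observation}

We call $W$ \emph{complete} if it covers every $k(W)$-low triple that has a
witness. The triples in Theorem~\ref{th:witness} are $0$-low. So it suffices to
find a complete set of size at most $F_{5d+\gamma}(n)$.

In the next three subsections we fix a finite set $W$ of records that is not
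complete. We put $k=k(W)$ and $b=\|W\|$, and ``covered'' refers to $W$.

\subsection{Bridges}\label{sub:bridges}

A witness may make the two doca test their counters alternately, any number of
times. We replace it by a path that needs only a constant number of tests. In
return, the path may exchange one configuration for another once.

\begin{definition}
Let $t=(p(0),q(m),c)$ with $k<m<\omega$. A \emph{switch} leads from $t$ to either
of the triples
\[
(p(0),q(\omega),c)\qquad\text{and}\qquad(q(\omega),q(m),c).
\]
A \emph{bridge} is a finite path of steps and switches such that
\begin{enumerate}
\item it starts in a $k$-low triple that is not covered;
\item it ends in a conflict or in a covered triple;
\item it contains at most one switch, and at most two steps that are not plain.
\end{enumerate}
The \emph{size} of a bridge is the maximum of its length and of all finite
counter values and marking entries on it.
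\end{definition}

\begin{proposition}\label{prop:exists}
There is a bridge.
\end{proposition}

\begin{proof}
Since $W$ is not complete, some uncovered $k$-low triple has a witness. Among all
such triples and their witnesses choose one of minimal length, and let
\[
t_0\longrightarrow t_1\longrightarrow\cdots\longrightarrow t_z
\]
be the corresponding path, where $t_z$ is a conflict. By this choice,
\begin{equation}\label{eq:min}
\text{every $k$-low triple with a witness shorter than $z$ is covered.}
\end{equation}

Suppose that none of $t_1,\dots,t_z$ contains a configuration with counter value
$0$. Then no step uses a reset, and every step after the first is plain. So the
path is a bridge.

Otherwise let $i\geq1$ be the least index such that $t_i$ contains such a
configuration. Among the first $i$ steps, only the first and the last can fail to
be plain. Let $\rho$ consist of the remaining $z-i$ transitions. It is a witness
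for $t_i$ that is shorter than $z$. If $t_i$ is $k$-low, then it is covered
by~(\ref{eq:min}), and the first $i$ steps form a bridge.

If $t_i$ is not $k$-low, then up to symmetry $t_i=(p(0),q(m),c)$ with
$k<m<\omega$. By Observation~\ref{obs:basic}(2), one of two cases occurs.
\begin{enumerate}
\item \emph{$\rho$ is a witness for $(p(0),q(\omega),c)$.}

This triple is covered by~(\ref{eq:min}). The first $i$ steps, followed by the
switch to it, form a bridge.

\item \emph{$\rho$ is a witness for $(q(\omega),q(m),c)$.}

We switch to this triple and follow $\rho$. As long as the finite counter is
positive, both configurations use the same rules, and so they keep the same
state. No reset occurs at this stage, because it would make them equal for the
rest of $\rho$. Since $\rho$ leads to a conflict, the states must eventually
differ, so the finite counter reaches $0$.

Thus plain steps lead to a triple $(r(\omega),r(0),c')$ for which a suffix of
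$\rho$ is a witness. This triple is covered by~(\ref{eq:min}), and we have a
bridge.\qedhere
\end{enumerate}
\end{proof}

\subsection{Bridges can be shortened}\label{sub:short}

We use the small witness property of VASS reachability, in the following form.

\begin{theorem}[Leroux and Schmitz~\cite{LS19}]\label{th:LS}
There is a constant $\gamma_0$ with the following property. Consider a VASS of
dimension $e$ with updates in $\{-1,0,1\}^e$, and let $x\geq2$ bound its
dimension and its numbers of states and transitions. If there is a run from
$s(\zero)$ to $s'(\zero)$, then there is one of length at most
$F_{e+\gamma_0}(x)$.
\end{theorem}

\begin{proposition}\label{prop:short}
There is a bridge of size at most $F_{d+\gamma_1}(b)$, for a constant $\gamma_1$.
\end{proposition}

\begin{proof}
Take a bridge from Proposition~\ref{prop:exists}, and let $(C,D,s(v))$ be its
first triple. Define $\bar v$ by $\bar v(i)=\min\{v(i),b\}$. Call a vector $v'$
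\emph{admissible} if $\min\{v'(i),b\}=\bar v(i)$ for all $i$. All marking entries
in $W$ are at most $b$. Hence $(C,D,s(v'))$ is uncovered for every admissible
$v'$.

We construct a VASS $\M$ of dimension $d+8$ that simulates bridges starting in
these triples. It has $d$ counters for the marking, and four counters, called
\emph{registers}, for each of the two configurations. A register is
\emph{unused}, \emph{current}, \emph{frozen} or \emph{discarded}. Unused
registers hold $0$. A finite counter value is held in the current register of its
configuration.

The control of $\M$ stores the three states of the simulated triple, which
counter values are $\omega$, and the status of each register. It also counts
switches and non-plain steps, and allows at most one and two of them,
respectively.

\emph{Start.}
$\M$ loads $\bar v$ and the finite counter values of $C$ and $D$. It may then
increase every coordinate $i$ with $\bar v(i)=b$ by any amount.

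\emph{Steps and switches.}
$\M$ guesses the next step or switch, together with the doca rules used. The
marking and the current registers are updated directly. The remaining operations
are carried out as follows.
\begin{itemize}
\item To check that a finite value is at least $1$, or at least $k+1$, subtract
this number and add it back.
\item To check that a value is $0$, freeze its register. A frozen register is
never changed again.
\item To reset a nonzero finite value, or to replace it by $\omega$, discard its
register.
\end{itemize}
If a configuration is left without a current register and its new value is
finite, an unused register becomes current and the update is applied to it. This
includes the reset of the value $\omega$.

Plain steps need no new register. A non-plain step or a switch needs at most one
for each configuration. So four registers for each configuration suffice.

\emph{End.}
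If the given bridge ends in a conflict, then $\M$ checks in its control that the
simulated triple is a conflict, and discards the current registers. Otherwise
the given bridge ends in a triple covered by a record $((C',D',s'(u)),\rho)$. In
this case $\M$ checks that the states and the values $\omega$ are those of
$C',D',s'$. It subtracts $u$ from the marking, subtracts the finite counter values
of $C',D'$ from the current registers, and freezes these registers.

In both cases $\M$ then enters a target state. There it may decrement the
discarded registers and the $d$ counters of the marking.

\smallskip
The given bridge yields a run of $\M$ from the initial state with vector $\zero$
to the target state with vector $\zero$. Conversely, in any such run each frozen
register held $0$ when it was frozen. So all checks were correct, and the run
describes a bridge. The size of this bridge is at most the length of the run.

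Every number that is loaded or subtracted is at most $b+1$, and $n\leq b$. Hence
$\M$ can be written with updates in $\{-1,0,1\}$ and with a number of states and
transitions bounded by a fixed polynomial in $b$. Theorem~\ref{th:LS} now gives
the claim.
\end{proof}

\subsection{A short bridge yields a new record}\label{sub:extend}

The first triple of the shortened bridge need not have a witness, because a
switch changes the configurations being compared. The next proof shows that we
then obtain a new core record instead.

\begin{lemma}\label{lem:extend}
There is a record $(t,\rho)$ such that $t$ is $k$-low and not covered, and
\[
\|W\cup\{(t,\rho)\}\|\leq F_{d+\gamma_2}(b)
\]
for a constant $\gamma_2\geq3$.
\end{lemma}

\begin{proof}
Take a bridge of size $\ell\leq F_{d+\gamma_1}(b)$, and let $t_0$ be its first
triple. Its last triple has a witness of length at most $b$: the empty run if it
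is a conflict, and the one from Observation~\ref{obs:cover}(1) if it is covered.
If the bridge has no switch, then $t_0$ has a witness of length at most $\ell+b$,
and we take this record.

Otherwise let $t=(p(0),q(m),c)$ be the triple at which the switch is made, and put
$t^\omega=(p(0),q(\omega),c)$. The triple reached by the switch has a witness
$\rho$ of length at most $\ell+b$. That triple is $t^\omega$ or
$(q(\omega),q(m),c)$. By Observation~\ref{obs:basic}(2), $\rho$ is in either case
a witness for $t$ or for $t^\omega$. This leaves three cases.
\begin{enumerate}
\item \emph{$\rho$ is a witness for $t$.}

We prepend the steps from $t_0$ to $t$ and obtain a record for $t_0$.

\item \emph{$\rho$ is a witness for $t^\omega$, and $t^\omega$ is covered.}

Since $m>k$, Observation~\ref{obs:cover}(2) gives a witness for $t$ of length at
most $b$. As before, we obtain a record for $t_0$.

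\item \emph{$\rho$ is a witness for $t^\omega$, and $t^\omega$ is not covered.}

We take the core record $(t^\omega,\rho)$.
\end{enumerate}
All numbers in the new record are at most $2\ell+b$, which gives the stated bound.
\end{proof}

\subsection{Bad sequences}\label{sub:bad}

Let $P$ be a finite set. A sequence $(\pi_1,u_1),(\pi_2,u_2),\dots$ in
$P\times\N^d$ is \emph{bad} if there are no $i<i'$ with $\pi_i=\pi_{i'}$ and
$u_i\leq u_{i'}$. We need a quantitative form of Dickson's lemma. Sharper bounds
are known~\cite{FFSS11}. We include the standard argument to have a statement
that is uniform in $d$.

\begin{lemma}\label{lem:bad}
Let $j\geq2$ and $x\geq\max\{2,d,|P|\}$. Let
$(\pi_1,u_1),\dots,(\pi_z,u_z)$ be a bad sequence in which all entries of $u_i$
are at most $F_j^i(x)$. Then
\[
F_j^z(x)\leq F_{j+2d+2}(x).
\]
\end{lemma}

\begin{proof}
A \emph{cell} is a set $\{\pi\}\times I_1\times\dots\times I_d$ in which each
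$I_h$ is a singleton or $\N$. The coordinates with $I_h=\N$ are \emph{free}, and
their number is the \emph{dimension} of the cell. Put $x_i=F_{j+1}^i(x)$. For
$i=0,\dots,z$ we construct a list of at most $x_i$ cells whose union contains all
elements of the sequence with index greater than $i$.

The list for $i=0$ consists of the $|P|$ cells of dimension $d$. Given the list
for $i<z$, choose a cell in it that contains $(\pi_{i+1},u_{i+1})$, and let $e$ be
its dimension. Any later element in this cell is smaller than $u_{i+1}$ in some
free coordinate. We replace the cell by all cells obtained from it by fixing one
free coordinate to a value below that of $u_{i+1}$. The new cells have dimension
$e-1$, and there are none if $e=0$. The length of the new list is at most
\[
x_i+d\cdot F_j(x_i)\;\leq\;\bigl(F_j(x_i)\bigr)^2\;\leq\;F_j(F_j(x_i))
\;\leq\;x_{i+1}.
\]

Put $G_e=F_{j+1+2e}$. If the $i$-th list has $r_e$ cells of dimension $e$, for
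$e=0,\dots,d$, let
\[
\Phi_i=G_d^{r_d}\bigl(\cdots G_1^{r_1}\bigl(G_0^{r_0}(x_i)\bigr)\cdots\bigr).
\]
We claim that $\Phi_{i+1}\leq\Phi_i$. If the replaced cell has dimension $0$, the
two values are equal, because $x_{i+1}=G_0(x_i)$.

Suppose it has dimension $e\geq1$. Then $\Phi_{i+1}$ has one application of $G_e$
fewer than $\Phi_i$. The part of $\Phi_{i+1}$ formed by $G_0,\dots,G_{e-1}$ has a
value of at most
\[
G_{e-1}^{\,x_{i+1}}(x_{i+1})\;\leq\;F_{j+2e}(x_{i+1})\;\leq\;F_{j+2e}^2(x_i)
\;\leq\;G_e(x_i).
\]
This is at most the result of the innermost application of $G_e$ in $\Phi_i$. The
remaining applications are the same in both expressions, so the claim follows.

We conclude that
$F_j^z(x)\leq x_z\leq\Phi_z\leq\Phi_0=G_d^{|P|}(x)\leq F_{j+2d+2}(x)$.
\end{proof}

\subsection{Reaching a complete set}\label{sub:end}

We start with $W=\emptyset$, whose size is $n$. While $W$ is not complete, we add
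a record given by Lemma~\ref{lem:extend}. Put $j=d+\gamma_2$. One addition raises
the size from $b$ to at most $F_j(b)$.

Associate with the record $((C,D,s(v)),\rho)$ the element $((C,D,s),v)$. The
triple of a new record is never covered by an earlier record, so these elements
form a bad sequence. Lemma~\ref{lem:bad} does not apply to it directly, since the
number of possible components $(C,D,s)$ grows with the threshold. We therefore
divide the process into \emph{rounds}. A round ends when a core record is added,
or when $W$ becomes complete.

\medskip
\noindent
\emph{One round.}
Suppose that a round starts with size $b$ and threshold $k\leq b$. Only a core
record can change the threshold, so all triples added in the round are $k$-low.
The number of possible components $(C,D,s)$ is therefore at most
\[
n^3(k+2)^2\;\leq\;b^3(b+2)^2\;\leq\;F_j(b).
\]
Apply Lemma~\ref{lem:bad} with $x=F_j(b)$ to each finite initial part of the
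round. It shows that the round is finite and ends with a size of at most
\[
F_{j+2d+2}(F_j(b))\;\leq\;F_{j'}(b),\qquad\text{where } j'=j+2d+3 .
\]

\noindent
\emph{All rounds.}
The core records form a bad sequence of their own, with at most $4n^3$ possible
components $(C,D,s)$. After the $i$-th core record the size is at most
$F_{j'}^i(n)$. Apply Lemma~\ref{lem:bad} with $j'$ and $x=4n^3$. It shows that
there are finitely many core records, and that the size after the last one is at
most $F_{j'+2d+2}(4n^3)$.

At most one further round follows. So the process stops with a complete set of
size at most
\[
F_{j'}\bigl(F_{j'+2d+2}(4n^3)\bigr)\;\leq\;F_{j'+2d+2}^3(n)\;\leq\;F_{j'+2d+3}(n)
\;=\;F_{5d+\gamma_2+6}(n).
\]
This set covers every triple $(p(0),q(0),c)$ that has a witness. By
Observation~\ref{obs:cover}(1), Theorem~\ref{th:witness} holds with
$\gamma=\gamma_2+6$.\qed

\section{Additional remarks}\label{s:remarks}

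Since the bound $B$ of Theorem~\ref{th:witness} does not depend on the marking,
we can compute all markings on which two given doca agree. The markings $c$ for
which $(p(0),q(0),c)$ has a witness form an upward closed set. A run of length at
most $B$ remains possible when all entries above $B$ are lowered to $B$. So the
minimal elements of this set have entries at most $B$, and they can be listed.

Monotonicity of the net is used in Observation~\ref{obs:basic}(1). It allows
finitely many core records to serve all markings, and so to fix one threshold.
This fails when the net has to reach an exact marking. It also fails for
arbitrary deterministic VASS with one zero test, where a difference may consist
in a private counter running out, and may then disappear when that counter is
increased. We leave both problems open.

\section*{Appendix (doca with $\varepsilon$-rules)}

A classical doca has no resets. Its rules depend on the state and on whether the
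counter is zero, and they change the counter by at most one. A rule may read
$\varepsilon$, and then no other rule applies in the same situation. A word is
accepted if an accepting state is visited after it has been read, possibly during
subsequent $\varepsilon$-moves. The translation into resets is known
(see~\cite{VP75,BGJ13}). We give a version that produces exactly the model of
Section~\ref{s:defs}.

Let the automaton have $h$ states. Consider the maximal sequence of
$\varepsilon$-moves from $p(m)$. While the counter is positive, these moves depend
only on the state. If the sequence is finite, no state repeats after the last
visit to zero, or at all if zero is not visited. So it ends with a value of at
most $m+h$, and of at most $h$ if it visits zero.

For $m>h$ there are three possibilities, and $p$ determines which one occurs.
\begin{enumerate}
\item The sequence stops after fewer than $h$ moves. Its states and its effect do
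not depend on $m$.
\item It enters a cycle of states with nonnegative effect. It is then infinite,
and its states do not depend on $m$.
\item It enters a cycle with effect $-e$, where $1\leq e\leq h$. It then reaches
zero after completing the cycle at least once. Starting from $m+e$ only adds one
repetition of the cycle. So the outcome and the set of visited states depend only
on $p$ and $m\bmod e$.
\end{enumerate}

Put $\Delta=(h+2)!$. The new doca represents $p(m)$ by storing $p$ and
$m\bmod\Delta$ in its state and $\lfloor m/\Delta\rfloor$ in its counter. One of
its moves simulates a letter together with all $\varepsilon$-moves that follow.
The new state is accepting if an accepting state was visited after the letter. If
the $\varepsilon$-moves do not terminate, all further letters lead to a rejecting
sink. A missing rule also leads to this sink.

If the new counter is zero, then $m<\Delta$ is known exactly. The resulting value
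is less than $2\Delta$, so the update is $0$ or $1$. If the new counter is
positive, then the simulated value exceeds $h$ after the letter, and one of the
three cases applies. In the first, the quotient changes by $-1$, $0$ or $1$, as
determined by the state and the residue. The second is the nonterminating case.
In the third, a finite sequence ends with a value of at most $h$ that is
determined by the state and the residue, so the move is a reset. The initial
$\varepsilon$-moves, from counter value zero, are built into the initial state.

The translation is effective and increases the size exponentially. Hence
Theorems~\ref{th:witness} and~\ref{th:complete} also hold for classical doca,
with a larger constant $\gamma$.

\end{document}
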